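\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ddiv}{\mathrm{div}}

\begin{document}

\title[K-stability by a dimension count]{K-stability of birationally superrigid Fano varieties by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Stibitz--Zhuang criterion for the K-stability of birationally superrigid Fano varieties. A short induction on the degree in the anticanonical ring compares the volume function of a divisor with its mirror image, and this determines the sign of the beta invariant.
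\end{abstract}

\maketitle

\section{Introduction}

Birational superrigidity and K-stability both limit how much anticanonical divisors can vanish along a divisor $F$ over a Fano variety. Superrigidity bounds the order of vanishing of movable linear systems, while K-stability bounds an average order of vanishing. It was conjectured in \cite{OO,KOW} that the first property implies the second. Stibitz and Zhuang proved this under an additional bound on the largest order of vanishing, which is expressed by the following invariant.

\begin{defn}
For a $\bQ$-Fano variety $X$, that is, a klt projective variety with ample anticanonical divisor, the \emph{alpha invariant} is
\[
\alpha(X)=\sup\{c>0 \mid (X,cD)\text{ is lc for all effective } D\sim_\bQ -K_X\}.
\]
\end{defn}

The purpose of this note is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.2]{SZ}}]\label{thm:main}
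Suppose that $X$ is a $\bQ$-Fano variety of Picard number $1$ on which every movable boundary $M\sim_\bQ -K_X$ gives a log canonical pair $(X,M)$, as happens when $X$ is birationally superrigid. Then $X$ is K-semistable if $\alpha(X)\ge\frac12$, and K-stable if $\alpha(X)>\frac12$.
\end{thm}

The original proof adapts \cite[Proposition 2.1]{Fujita-plt}. It identifies the derivative of $\vol(-K_X-xF)$ with a multiple of a restricted volume, and then uses the log-concavity of restricted volumes. Zhuang \cite{Zhuang} refined that method to obtain a sharper criterion depending on $n=\dim X$. The simplest earlier proof known to us is due to Abban and Zhuang \cite[\S4.1]{AZ}, and it also gives the sharper criterion. It chooses bases compatible with two filtrations at once, estimates the asymptotic coefficients of two divisors in the resulting basis type divisors, and uses the convergence $S_m(F)\to S(F)$ of average vanishing orders \cite{BC,BJ}.

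We prove instead the pointwise inequality
\begin{equation}\label{eq:reflection}
\vol(-K_X-xF)+\vol(-K_X-(2A-x)F)\le \vol(-K_X)\qquad (0\le x\le 2A),
\end{equation}
where $A$ is the log discrepancy of $F$. Its integral over $[0,2A]$ is the inequality $\beta(F)\ge0$ required for K-semistability. The advantage of \eqref{eq:reflection} is its symmetry, which allows its analogue for spaces of sections to be proved by induction on the degree. The inductive step divides by one section and multiplies by another, and it occupies the single line \eqref{eq:step}. No restricted volumes, concavity theorems or basis type divisors are needed, and no integral depending on $n$ has to be evaluated. Beyond the standard characterizations of K-stability and superrigidity, we use only that the volume is a limit and is continuous.

Both sections come from the earlier proofs. The one we divide by defines the distinguished irreducible divisor of \cite{SZ}, whose short construction we repeat. The one we multiply by plays the role of the general auxiliary divisor of \cite{AZ}. To our knowledge, the inequality \eqref{eq:reflection} and the induction are new. The method also handles superrigid varieties with $\alpha(X)=\frac12$ (Corollary \ref{cor:equality}). We do not reprove the sharper criterion of \cite{Zhuang}.

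\section{Preliminary}

\subsection{Notation and conventions}

Varieties are normal, projective, of positive dimension and defined over $\bC$. Divisors have rational coefficients. Picard number $1$ is meant in the sense in which it is used in the proof of \cite[Theorem 1.2]{SZ}: every divisor on $X$ is $\bQ$-linearly equivalent to a multiple of $-K_X$. It thus includes $\bQ$-factoriality, as is made explicit in \cite[\S4.1]{AZ}. We call a divisor \emph{irreducible} if it is a positive multiple of a prime divisor.

A \emph{movable boundary} $M=c\cM$ is a positive rational multiple of a linear system $\cM$ without fixed components. The singularities of $(X,M)$ are those of the pair obtained by replacing $\cM$ with the average of many general members.

\subsection{K-stability}

Let $X$ be a $\bQ$-Fano variety of dimension $n$. Let $F$ be a prime divisor over $X$, realized on a resolution $\pi\colon Y\to X$, and let $A_X(F)>0$ be its log discrepancy. For $x\ge0$ we write
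\[
V(x)=\vol(-K_X-xF):=\vol_Y(-\pi^*K_X-xF),
\]
and we put
\[
\beta(F)=A_X(F)\,V(0)-\int_0^\infty V(x)\,\mathrm{d}x .
\]
We need one direction of the valuative criterion of Fujita and Li.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{Fujita-val}, \cite[Theorem 3.7]{Li}}]\label{thm:beta}
If $\beta(F)\ge0$ for all prime divisors $F$ over $X$, then $X$ is K-semistable. If $\beta(F)>0$ for all such $F$, then $X$ is K-stable.
\end{thm}

Given an integer $r>0$ with $rK_X$ Cartier, we set, for $m\in\bZ$ and $p\in\bR$,
\[
R_m=H^0(X,-mrK_X),\qquad R_m^p=\{f\in R_m\mid \ord_F(f)\ge p\},
\]
where $\ord_F(0)=\infty$. The function $V$ is continuous \cite[Corollary 2.2.45]{Laz}, and for rational $x\ge0$ we have
\begin{equation}\label{eq:limit}
V(x)=\lim_{m\to\infty}\frac{\dim R_m^{mrx}}{(mr)^n/n!},
\end{equation}
where $m$ runs over sufficiently divisible integers \cite[Example 11.4.7]{Laz}.

\subsection{Birational superrigidity}

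A terminal $\bQ$-factorial Fano variety of Picard number $1$ is \emph{birationally superrigid} if its only birational maps to Mori fiber spaces are isomorphisms. This notion enters only through the following fact.

\begin{thm}[{\cite[Theorem 1.26]{CS}}]\label{thm:NF}
On a birationally superrigid Fano variety $X$, every movable boundary $M\sim_\bQ-K_X$ gives a canonical, hence log canonical, pair $(X,M)$.
\end{thm}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume $\alpha=\alpha(X)\ge\frac12$. Fix a prime divisor $F$ over $X$, and write $v=\ord_F$ and $A=A_X(F)$. By the definition of $\alpha$, every effective $D\sim_\bQ-K_X$ has $v(D)\le A/\alpha\le 2A$. In particular $V(x)=0$ for $x\ge A/\alpha$.

\medskip
\noindent\emph{Step 1: two sections.}
Two distinct irreducible divisors $D_1,D_2\sim_\bQ-K_X$ cannot both have $v(D_i)>A$. Otherwise, for sufficiently divisible $k$, the divisors $kD_1$ and $kD_2$ would span a movable pencil $\cM$ all of whose members have order $>kA$ along $F$, and $(X,\frac1k\cM)$ would not be lc. We may therefore fix an irreducible $D\sim_\bQ-K_X$ such that all the others have order at most $A$. Since $X$ has Picard number $1$, summing over components gives
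\begin{equation}\label{eq:G}
v(G)\le bA\quad\text{if $G\sim_\bQ-bK_X$ is effective and does not contain $\mathrm{Supp}\,D$.}
\end{equation}

Choose $r>0$ such that $-rK_X$ is very ample and $rD\in|-rK_X|$, and put $a=rA$. Let $s\in R_1$ define $rD$, and let $t\in R_1$ be a section that does not vanish identically on the center of $F$. Then
\[
v(s)\le 2a,\qquad v(t)=0.
\]
Suppose that $f\in R_m$ is not divisible by $s$. As $X$ is normal, this means that $\ddiv(f)=c\cdot rD+G$, with $0\le c<1$ and with $G$ as in \eqref{eq:G} for $b=(m-c)r$. Hence
\begin{equation}\label{eq:divisible}
v(f)\le 2ca+(m-c)a<(m+1)a .
\end{equation}

\medskip
\noindent\emph{Step 2: the induction.}
We claim that for all $m\ge-1$ and $p,q\in\bR$,
\begin{equation}\label{eq:count}
\dim R_m^p+\dim R_m^q\le\dim R_m\qquad\text{whenever } p+q\ge 2(m+1)a .
\end{equation}
This holds for $m=-1$ because $R_{-1}=0$. Let $m\ge0$. By symmetry we may assume $p\ge(m+1)a$, so that every element of $R_m^p$ is divisible by $s$ by \eqref{eq:divisible}. Then
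\begin{equation}\label{eq:step}
\dim R_m^p\ \le\ \dim R_{m-1}^{p-2a}\ \le\ \dim \bigl(R_{m-1}/R_{m-1}^q\bigr)\ \le\ \dim \bigl(R_m/R_m^q\bigr).
\end{equation}
The first inequality is given by division by $s$. The second is the induction hypothesis, since $(p-2a)+q\ge 2ma$. The third is given by multiplication by $t$, which preserves $v$ and is therefore injective on the quotients. This proves \eqref{eq:count}.

\medskip
\noindent\emph{Step 3: integration.}
Let $x,y\ge0$ be rational with $x+y>2A$. For $m\gg0$ we may take $p=mrx$ and $q=mry$ in \eqref{eq:count}, and \eqref{eq:limit} gives $V(x)+V(y)\le V(0)$. By continuity we obtain \eqref{eq:reflection}. As $V$ vanishes on $[2A,\infty)$, it follows that
\begin{equation}\label{eq:beta}
2\beta(F)=\int_0^{2A}\bigl(V(0)-V(x)-V(2A-x)\bigr)\,\mathrm{d}x\ \ge\ 0 .
\end{equation}
Thus $X$ is K-semistable by Theorem \ref{thm:beta}.

For strictness, note that multiplication by $t^{m-k}$ embeds $R_k/R_k^{kry}$ in $R_m/R_m^{kry}$ when $k\le m$. Letting $m\to\infty$ with $\lambda=k/m$ fixed, and using continuity, we get
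\begin{equation}\label{eq:scale}
\lambda^n\bigl(V(0)-V(y)\bigr)\le V(0)-V(\lambda y)\qquad(0<\lambda\le1,\ y\ge0).
\end{equation}
With $y=2A$ this gives the familiar fact that $V(x)<V(0)$ for all $x>0$. If $\alpha>\frac12$, then also $V(2A-x)=0$ on the nonempty interval $0<x<2A-A/\alpha$. The nonnegative integrand in \eqref{eq:beta} is positive there, so $\beta(F)>0$. Hence $X$ is K-stable by Theorem \ref{thm:beta}.
\end{proof}

Examining when the integrand in \eqref{eq:beta} vanishes identically, we also recover the last assertion of \cite[Corollary 3.1]{SZ}.

\begin{cor}\label{cor:equality}
A birationally superrigid Fano variety $X$ of dimension $n\ge2$ with $\alpha(X)\ge\frac12$ is K-stable.
\end{cor}

\begin{proof}
Suppose that $\beta(F)=0$ for some $F$, and put $W(y)=V(0)-V(y)$. By \eqref{eq:reflection} and \eqref{eq:beta}, we have $W(y)=V(2A-y)$ on $[0,2A]$.

At most one irreducible divisor $D\sim_\bQ-K_X$ has $v(D)>A-1$. For exceptional $F$ this follows from Theorem \ref{thm:NF} and the pencil argument of Step 1. For a divisor $F$ on $X$ it is clear, since then $A=1$. So we can choose $D$ such that \eqref{eq:G} holds with $A-1$ in place of $A$. As in \eqref{eq:divisible}, every $f\in R_m$ with $v(f)\ge mr(A-1)+2a$ is then divisible by $s$.

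Fix rational numbers $0<y<A+1$ and $0<\lambda<1$; note that $A+1\le 2A$ as $X$ is terminal. Let $m$ and $k=\lambda m$ be large integers. Then $p=kr(2A-y)$ is at least $kr(A-1)+2a$. Hence for $k<l\le m$, division by $s$ embeds $R_l^{p+2(l-k)a}$ in $R_{l-1}^{p+2(l-1-k)a}$. The composite embeds $R_m^{mr(2A-\lambda y)}$ in $R_k^{kr(2A-y)}$. In the limit we find $V(2A-\lambda y)\le\lambda^nV(2A-y)$, that is, $W(\lambda y)\le\lambda^nW(y)$.

The opposite inequality is \eqref{eq:scale}. By continuity, $W(y)=Cy^n$ on $[0,A+1]$ for a constant $C$. For all $y$ near $A$ we then have
\[
C\bigl(y^n+(2A-y)^n\bigr)=W(y)+W(2A-y)=V(0)>0,
\]
which is impossible for $n\ge2$. So $\beta(F)>0$ for every $F$, and Theorem \ref{thm:beta} applies.
\end{proof}

\end{document}
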